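\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\Ms}{\mathcal{M}_s}
\newcommand{\Me}{\widetilde{\mathcal{M}}_s}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{{\Large\bf THE SET OF ALL STATIONARY MEASURES FOR TWO-STATE QUANTUM WALKS WITH DEFECTS IN ONE DIMENSION}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract}. We characterize all stationary measures of a two-state quantum walk (QW) on the line whose coin is constant, with non-zero entries, on a half-line and is nowhere totally reflecting. This class contains the multi-defect and two-phase models. We assume neither a growth condition nor that the initial state solves the eigenvalue problem. Every stationary measure turns out to come from at most three generalized eigenfunctions whose cross terms cancel. For the space-homogeneous QW we list all stationary measures explicitly, which solves a problem of Konno and Takei (2015). The list contains a family which the eigenvalue problem does not give. This answers a question of Komatsu and Konno on the Hadamard walk in the negative.
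\end{small}

\section{Introduction}\label{intro}
The discrete-time quantum walk (QW) is a unitary counterpart of the random walk. A measure on $\ZM$ is stationary for a QW if some initial state produces this measure at every time. For a Markov chain, stationarity is a linear equation for the measure. For a QW it is an infinite system of quadratic equations for the amplitude. Solutions of the eigenvalue problem satisfy this system, but other states may satisfy it too.

Let us recall what is known. For space-inhomogeneous walks, stationary measures were constructed for one-defect models by Konno, {\L}uczak and Segawa \cite{KLS} and Endo and Konno \cite{EK}, and for two-phase models by Endo et al.\ \cite{EEKST,EKO}. Kawai, Komatsu and Konno \cite{KKK} unified these constructions by solving the eigenvalue problem for general coins with transfer matrices. Later, Ide, Konno and Nakayama \cite{IKN} studied uniform stationary measures of inhomogeneous walks, and Kiumi and Saito \cite{KS} characterized the $\ell^2$-eigenvalues of two-phase walks with one defect. These works produce stationary measures, but do not decide whether others exist.

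The same question arises for space-homogeneous walks. Konno \cite{K14} showed that uniform measures are stationary. Konno and Takei \cite{KT} found quadratic ones, determined all stationary measures for diagonal coins, and posed the problem of doing so for the other coins. Komatsu and Konno \cite{KK} divided the measures given by the eigenvalue problem into bounded, quadratic and exponential types. They proposed to prove that the Hadamard walk has no further stationary measure. To our knowledge, both problems have remained open.

The present paper turns the sufficient condition of \cite{KKK} into a necessary and sufficient one for walks with a homogeneous half-line, and settles both problems. For example,
\[
\mu(x)=1+(4+2\sqrt2)(3+2\sqrt2)^x
\]
is stationary for the Hadamard walk, although no eigenfunction gives it. The main task is to recover an amplitude from its modulus in space and time. Phase retrieval problems of this kind have been studied for Schr\"odinger equations \cite{J,PRT}, but we do not use those results.

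Section \ref{model} fixes the model and outlines the method. The results are stated in Section \ref{result} and proved in Section \ref{proof}. Section \ref{exam} treats two examples, and Section \ref{summ} concludes.

\section{Model and method}\label{model}
Each site $x\in\ZM$ carries a unitary coin matrix
\[
U_x=\begin{bmatrix}a_x&b_x\\c_x&d_x\end{bmatrix}.
\]
The amplitude $\Psi_n(x)={}^T[\Psi^L_n(x),\Psi^R_n(x)]\in\CM^2$ evolves by
\begin{equation}\label{evo}
\begin{aligned}
\Psi^L_{n+1}(x)&=a_{x+1}\Psi^L_n(x+1)+b_{x+1}\Psi^R_n(x+1),\\
\Psi^R_{n+1}(x)&=c_{x-1}\Psi^L_n(x-1)+d_{x-1}\Psi^R_n(x-1).
\end{aligned}
\end{equation}
We write this as $\Psi_{n+1}=W\Psi_n$. The operator $W$, denoted by $U^{(s)}$ in \cite{KKK}, is a linear homeomorphism of $(\CM^2)^{\ZM}$ with the product topology. The inner product of $\CM^2$ is linear in the second argument, and $S^1$ is the unit circle. Put $\phi(\Psi)(x)=\|\Psi(x)\|^2$ and $V_\lambda=\{\Psi\in(\CM^2)^{\ZM}: W\Psi=\lambda\Psi\}$. We compare the two sets
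\begin{align*}
\Ms&=\{\mu\ne0:\ \text{some }\Psi_0\in(\CM^2)^{\ZM}\text{ satisfies }\phi(W^n\Psi_0)=\mu\text{ for all }n\ge0\},\\
\Me&=\{\phi(\Phi):\ \Phi\in V_\lambda\setminus\{0\},\ \lambda\in S^1\}.
\end{align*}
The first is the set of stationary measures, and it contains the second.

Suppose that $a_x\neq0$ for all $x$, so that also $d_x\ne0$. As shown in \cite[Theorem 3.1]{KKK}, we have $\Phi\in V_\lambda$ if and only if
\begin{equation}\label{transfer}
\Phi(x)=D^+_x\Phi(x-1)\quad(x\in\ZM),\qquad
D_x^+=\frac1\lambda\begin{bmatrix}(\lambda^2-b_xc_{x-1})/a_x&-b_xd_{x-1}/a_x\\c_{x-1}&d_{x-1}\end{bmatrix}.
\end{equation}
(This is a rearrangement of \eqref{evo}, and the assumption $b_xc_x\neq0$ of \cite{KKK} is not needed for it.) Since $\det D_x^+=d_{x-1}/a_x$, the elements of $V_\lambda$ are $\Phi(x)=M_x(\lambda)\Phi(0)$. Here $M_x(\lambda)$ is an invertible product of transfer matrices or their inverses, and it is a Laurent polynomial in $\lambda$.

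Our method goes in the opposite direction. Given $\mu\in\Ms$, we choose an amplitude which is recurrent in time. A mixed space-time difference of its two-point correlation has finite rank and vanishes on the diagonal. We show that it also vanishes off the diagonal. This leaves finitely many frequencies, and a rank count leaves at most three.

\section{Results}\label{result}
For general coins, every stationary measure is a mixture of the measures of \cite{KKK}.

\begin{pro}\label{pro:mix}
Suppose that $a_x\ne0$ for all $x$. For every $\mu\in\Ms$ there is a finite measure $\Sigma$ on $S^1$, with values in the positive semidefinite $2\times2$ matrices, such that
\[
\mu(x)=\int_{S^1}\operatorname{tr}\big(M_x(\lambda)\,d\Sigma(\lambda)\,M_x(\lambda)^*\big)\qquad(x\in\ZM).
\]
\end{pro}

Our main theorem tells which mixtures occur, under the assumption
\begin{equation}\tag{H}
a_x\neq0\quad(x\in\ZM),\qquad U_x=U=\begin{bmatrix}a&b\\c&d\end{bmatrix}\quad(x\ge0),\qquad abcd\ne0 .
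\end{equation}
Nothing else is required for $x<0$. By translation and reflection, any half-line may replace $x\geq0$. In particular, the multi-defect model of \cite{KKK} is covered. We put
\[
t=|a|,\qquad r=|b|,\qquad \Delta=ad-bc,\qquad \omega=(t+ir)^2,\qquad q=\frac{1+r}{1-r}.
\]
A non-empty subset of $S^1$ is called \emph{admissible} if it is contained in one of
\[
\{\zeta,\bar\zeta\}\ \ (\zeta\in S^1),\qquad\{1,-1\},\qquad\{1,\omega,\bar\omega\},\qquad\{-1,\omega,\bar\omega\}.
\]

\begin{thm}\label{thm:main}
Assume {\rm(H)}. Then $\mu\in\Ms$ if and only if there exist $J\in\{1,2,3\}$, $\lambda_j\in S^1$ and $\Phi_j\in V_{\lambda_j}\setminus\{0\}$ $(1\le j\le J)$ with the following properties. The numbers $\zeta_j=\lambda_j^2/\Delta$ are distinct and form an admissible set,
\begin{equation}\label{sum}
\mu=\phi(\Phi_1)+\dots+\phi(\Phi_J),
\end{equation}
and for all $\eta\ne1$ and $x\in\ZM$,
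\begin{equation}\label{cross}
C_\eta(x):=\sum_{(j,l):\ \zeta_j=\eta\zeta_l}\Big(\frac{\lambda_j}{\lambda_l}\Big)^x\langle\Phi_l(x),\Phi_j(x)\rangle=0 .
\end{equation}
\end{thm}

For $J=1$, condition \eqref{cross} is empty and we recover the measures of \cite{KKK}. In general, $C_\eta$ has at most three terms, and on a homogeneous half-line each term satisfies a linear recurrence of order four by \eqref{transfer}. For a multi-defect or two-phase model it therefore suffices to check \eqref{cross} at the defects and at twelve consecutive sites of each tail. Thus $\Ms$ is described by finitely many equations in finitely many parameters.

In the space-homogeneous case the description is explicit.

\begin{thm}\label{thm:hom}
Let $U_x=U$ for all $x$, with $abcd\neq0$. Then $\Ms$ consists exactly of the non-zero functions in the following four families, where all parameters are real.
\begin{description}
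\item[(i)] $\mu(x)=C+B\cos(2kx+\psi)$, where $0<k\le\pi/2$ and
\[
|B|\le\frac{r\cos k}{\sqrt{1-t^2\cos^2k}}\,C,\qquad C\geq 0.
\]
\item[(ii)] $\mu(x)=A(x-x_0)^2+C$, where $A\ge0$ and $C\ge A/(4r^2)$.
\item[(iii)] $\mu(x)=Ae^{2\kappa x}+Be^{-2\kappa x}+C$, where $0<\kappa\le\frac12\log q$, $A,B\ge0$ and
\[
|C|\le\frac{2\sqrt{1-t^2\cosh^2\kappa}}{r\cosh\kappa}\sqrt{AB}.
\]
\item[(iv)] $\mu(x)=Aq^x+Bq^{-x}+C$, where $A,B\ge0$, $A+B>0$ and $C>0$.
\end{description}
Families {\rm(i)--(iii)} make up $\Me$, and family {\rm(iv)} is $\Ms\setminus\Me$. In particular, $\Ms\ne\Me$ for every such coin.
\end{thm}

The forms (i)--(iii) are the three types of \cite{KK}, and (ii) goes back to \cite{KT}. What is new is family (iv) and the completeness of the list.

The remaining homogeneous coins are elementary. If $b=0$, then $\Ms$ is the set of uniform measures \cite{KT}. If $a=0$, then $\Ms$ consists of the non-zero functions $m(x-1)+m(x)$ with $m\ge0$. Indeed, averaging over the times $0$ and $1$ gives this form with $2m(x)=|\Psi_0^L(x)|^2+|\Psi_0^R(x+1)|^2$. Conversely, it suffices to take $|\Psi_0^L(x)|^2=|\Psi_0^R(x+1)|^2=m(x)$.

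For probability measures, the eigenvalue problem does give everything.

\begin{cor}\label{cor:prob}
Assume {\rm(H)}. If $\mu\in\Ms$ and $\liminf_{x\to+\infty}\mu(x)=0$, then $\mu\in\Me$. In particular, the stationary probability measures are exactly the measures $\phi(\Phi)$ of the normalized $\ell^2$-eigenvectors $\Phi$ of $W$.
\end{cor}

Hence, for the models in \cite{KS} which satisfy (H), the eigenvectors determined there give all stationary probability measures.

\section{Proofs}\label{proof}
We prove the four statements in the order given.

\subsection{Proof of Proposition \ref{pro:mix}}
Let $\phi(\Psi_n)=\mu$ for $n\ge0$, and put $v_N=\sum_{n=0}^{N-1}\lambda^{-n}\Psi_n$ for $\lambda\in S^1$. At each site, $(W-\lambda)v_N=\lambda(\lambda^{-N}\Psi_N-\Psi_0)$ is bounded uniformly in $N$ and $\lambda$. The rearrangement leading to \eqref{transfer} therefore gives
\[
v_N(x)=M_x(\lambda)v_N(0)+O(1)
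\]
for fixed $x$, uniformly in $N$ and $\lambda$. Let $d\lambda$ be normalized arc length. Parseval's identity gives $\int\|v_N(x)\|^2d\lambda=N\mu(x)$. Hence the measures $d\Sigma_N=N^{-1}v_N(0)v_N(0)^*d\lambda$ have total trace $\mu(0)$, and $\int\operatorname{tr}(M_x\,d\Sigma_N\,M_x^*)\to\mu(x)$. Any weak limit point $\Sigma$ of $(\Sigma_N)$ has the required property. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $\Phi_j\in V_{\lambda_j}$ be finitely many eigenfunctions with distinct $\lambda_j^2\in S^1$, and put $\Xi_n=\sum_j\lambda_j^n\Phi_j$. Then
\begin{equation}\label{expand}
\|\Xi_{x+2m}(x)\|^2=\sum_j\phi(\Phi_j)(x)+\sum_{\eta\ne1}\eta^mC_\eta(x)\qquad(m\in\ZM).
\end{equation}
The sequences $m\mapsto\eta^m$ are linearly independent. So \eqref{sum} and \eqref{cross} together are equivalent to
\begin{equation}\label{even}
\|\Xi_n(x)\|^2=\mu(x)\quad\text{whenever $x+n$ is even.}
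\end{equation}
If \eqref{even} holds, put $\Psi_n(x)=\Xi_n(x)$ for $x+n$ even and $\Psi_n(x)=\Xi_{n+1}(x)$ for $x+n$ odd. Equation \eqref{evo} only relates points with the same parity of $x+n$. Hence $\Psi_n$ solves \eqref{evo} and $\phi(\Psi_n)=\mu$. This proves sufficiency.

For necessity, fix $\mu\in\Ms$. We proceed through four lemmas.

\begin{lem}\label{lem:rec}
There are a solution $(\Psi_n)_{n\in\ZM}$ of \eqref{evo} and integers $m_j\to\infty$ such that, for every $n\in\ZM$, we have $\phi(\Psi_n)=\mu$ and $\Psi_{n+2m_j}\to\Psi_n$ pointwise.
\end{lem}
\begin{proof}
The set of $\Psi$ with $\phi(W^n\Psi)=\mu$ for all $n\ge0$ is a non-empty closed subset of a countable product of spheres, and $W^2$ maps it into itself. By Birkhoff's recurrence theorem, a continuous self-map of a non-empty compact metric space has a recurrent point \cite[Chapter 1]{F}. So this set contains $\Psi_0$ with $W^{2m_j}\Psi_0\to\Psi_0$ for some $m_j\to\infty$. Put $\Psi_n=W^n\Psi_0$. Continuity gives $\Psi_{n+2m_j}\to\Psi_n$, and thus $\phi(\Psi_n)=\mu$ for negative $n$ as well.
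\end{proof}

We fix this solution and remove the phases of the coin in the standard way. Choose $\delta$ with $\delta^2=\Delta$, and write
\[
U=\delta\begin{bmatrix}te^{i\xi}&re^{i\chi}\\-re^{-i\chi}&te^{-i\xi}\end{bmatrix},\qquad
\Psi_n(x)=\delta^ne^{-i\xi x}\begin{bmatrix}f(x,n)\\e^{i(\xi-\chi)}g(x,n)\end{bmatrix}.
\]
For $x\ge0$, equation \eqref{evo} becomes
\begin{equation}\label{real}
\begin{aligned}
f(x-1,n+1)&=tf(x,n)+rg(x,n),\\
g(x+1,n+1)&=-rf(x,n)+tg(x,n).
\end{aligned}
\end{equation}
Let $\Omega=\{(x,n)\in\ZM^2:x\ge0,\ x+n\text{ even}\}$. We call a function $h$ on $\Omega$ a \emph{wave} if it satisfies the discrete Klein--Gordon equation
\begin{equation}\label{wave}
h(x,n+1)+h(x,n-1)=t\{h(x+1,n)+h(x-1,n)\}\qquad(x\ge1,\ x+n\text{ odd}).
\end{equation}
Eliminating $g$ from \eqref{real} shows that $f$ is a wave, and so are $\re f$ and $\im f$. The shifts $Sh(x,n)=h(x+2,n)$ and $Th(x,n)=h(x,n+2)$ preserve waves. Applying \eqref{wave} twice gives
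\begin{equation}\label{twice}
S(T+2+T^{-1})h=t^2(S+1)^2h .
\end{equation}

For functions on $\Omega\times\Omega$, let $\bS$ and $\bT$ apply these shifts to both variables at once. Define
\[
\rho(e,e')=\re\big(f(e)\overline{f(e')}\big),\qquad K=(\bS-1)(\bT-1)\rho .
\]
The kernel $K$ has three properties.
\begin{description}
\item[(K1)] $K$ is symmetric, is a wave in each variable, and has rank at most $8$. Indeed, it is a signed sum of four shifts of $\rho=\re f\otimes\re f+\im f\otimes\im f$.
\item[(K2)] $K(e,e)=0$. Indeed, unitarity of $U_{x+1}$ gives $|\Psi_n^L(x)|^2+|\Psi_n^R(x+2)|^2=\mu(x+1)$. Hence $|f(x+2,n)|^2-|f(x,n)|^2=\mu(x+2)-\mu(x+1)$, which does not depend on $n$.
\item[(K3)] For fixed $e,e'$, the sequence $m\mapsto\bT^mK(e,e')$ is the difference sequence of the bounded sequence $\bT^m(\bS-1)\rho(e,e')$. Moreover, $\bT^{m_j}K\to K$ pointwise by Lemma \ref{lem:rec}, since the factor $\delta^{2m_j}$ cancels in $\rho$.
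\end{description}
We shall also use the coordinates $\alpha=(x+n)/2$ and $\beta=(x-n)/2$. In these, $\Omega=\{\alpha+\beta\ge0\}$ and \eqref{wave} reads
\begin{equation}\label{cone}
h(\alpha+1,\beta)+h(\alpha,\beta+1)=t\{h(\alpha,\beta)+h(\alpha+1,\beta+1)\}\qquad(\alpha+\beta\geq0).
\end{equation}
The next lemma is the key step.

\begin{lem}\label{lem:key}
If $\alpha+\beta\ge0$, $\alpha'\ge\alpha$ and $\beta'\ge\beta$, then $K((\alpha,\beta),(\alpha',\beta'))=0$.
\end{lem}
\begin{proof}
\emph{Step 1: a recursion along light rays.} For $k\ge0$ put
\[
K_k(\alpha,\beta)=K((\alpha,\beta),(\alpha+k,\beta)).
\]
Let $z$ and $z'$ increase $\alpha$ by one in the first and the second variable, respectively, and put $Z=zz'$. Let $Y$ increase $\beta$ by one in both variables. Equation \eqref{cone}, used in both variables, gives $Y(1-tz)(1-tz')K=(t-z)(t-z')K$. Since $r^2+t^2=1$, this is
\[
t(Y-1)(z+z')K=(Y-1)(1+t^2Z)K-r^2(Z-1)K .
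\]
Therefore
\begin{equation}\label{hier}
t(Y-1)(K_{k+1}+ZK_{k-1})=(Y-1)(1+t^2Z)K_k-r^2(Z-1)K_k ,
\end{equation}
where for $k=0$ the term $ZK_{-1}$ means $K_1$, by symmetry.

We claim that all $K_k$ vanish. Suppose not, and let $\ell$ be the least index with $K_\ell\not\equiv0$. By (K2), $\ell\ge1$. Equation \eqref{hier} with $k=\ell-1$ gives $(Y-1)K_\ell=0$. So $K_\ell(\alpha,\beta)=F(\alpha)$ for a function $F\not\equiv0$ on $\ZM$. For $j\le l$, denote its divided difference by
\begin{equation}\label{dd}
F[j,\dots,l]=\frac{(Z-1)^{l-j}F(j)}{(l-j)!}=\sum_{\alpha=j}^l\frac{F(\alpha)}{\prod_{j\le m\le l,\ m\ne\alpha}(\alpha-m)} .
\end{equation}
Put $\nu=-r^2/t\ne0$. For each $\alpha$ and $k\ge0$, the function $K_{\ell+k}(\alpha,\cdot)$ is a polynomial of degree at most $k$ on $\beta\ge-\alpha$, and
\begin{equation}\label{lead}
\text{its coefficient of $\beta^k$ is }\ \nu^kF[\alpha,\dots,\alpha+k].
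\end{equation}
This holds for $k=0$. If it holds up to $k$, then by \eqref{hier}, $(Y-1)K_{\ell+k+1}$ equals $\nu(Z-1)K_{\ell+k}$ plus a polynomial of degree less than $k$. Summation over $\beta$ gives the statement for $k+1$.

\emph{Step 2: $F$ is rational outside a finite set.} This step is a variant of the classical criteria of Kronecker and L\"owner, which detect rational functions by finite rank. Fix $j_0\in\ZM$. For large $\beta$, consider the matrix
\[
(\nu\beta)^{j-l}K((j,\beta),(l+\ell,\beta))\qquad(j_0\le j\le j_0+8,\quad l\ge j_0+8).
\]
Its $9\times9$ minors vanish by (K1). By \eqref{lead}, its entries tend to $F[j,\dots,l]$ as $\beta\to\infty$. So the nine rows of the limit matrix are linearly dependent. That is, there are numbers $\gamma_j$, not all zero, with
\[
\sum_{j=j_0}^{j_0+8}\gamma_jF[j,\dots,l]=0\qquad(l\ge j_0+8).
\]
The polynomial $G(\alpha)=\sum_j\gamma_j\prod_{m=j_0}^{j-1}(\alpha-m)$ is non-zero and has degree at most $8$. By \eqref{dd}, the last display says that $(GF)[j_0,\dots,l]=0$ for $l\ge j_0+8$. Newton's interpolation formula then shows that $GF$ is a polynomial on $\alpha\ge j_0$.

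Thus $F$ agrees with a rational function at all but at most eight integers $\alpha\geq j_0$. This rational function does not depend on $j_0$, because any two of them agree at all large integers. Letting $j_0\to-\infty$, we see that $F$ agrees with it at all but at most eight integers.

\emph{Step 3: conclusion.} We have $F(\alpha)=K_\ell(\alpha,-\alpha)=\bT^\alpha K((0,0),(\ell,0))$. By (K3), $F$ is bounded, so by Step 2 it has a finite limit as $|\alpha|\to\infty$. The limit is zero, since $F$ is the difference sequence of a bounded sequence. Using (K3) again, we get $F(\alpha)=\lim_jF(\alpha+m_j)=0$ for every $\alpha$. This contradiction proves the claim.

The same argument applies with $\alpha$ and $\beta$ exchanged. The only changes are that $\bT^\alpha$ becomes $\bT^{-\beta}$ and that the last step reads $F(\beta)=\lim_jF(\beta-m_j)=0$. Hence the wave $K((\alpha,\beta),\cdot)$ vanishes on both boundary rays of the quadrant $\alpha'\ge\alpha$, $\beta'\ge\beta$. Since $t\ne0$, equation \eqref{cone} shows inductively that it vanishes on the whole quadrant.
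\end{proof}

\begin{lem}\label{lem:fin}
There are finitely many $\lambda_j\in S^1$ with distinct squares, and $\Phi_j\in V_{\lambda_j}\setminus\{0\}$, such that $\Psi_n(x)=\sum_j\lambda_j^n\Phi_j(x)$ whenever $x+n$ is even.
\end{lem}
\begin{proof}
We return to the coordinates $(x,n)$. Put $u_m(k)=f(2k,2m)$ for $k\ge0$, so that $S$ is the shift in $k$. By \eqref{twice},
\begin{equation}\label{um}
S(u_{m+1}+2u_m+u_{m-1})=t^2(S+1)^2u_m .
\end{equation}
Let $\mathcal E$ be the space of exponential polynomials, that is, the span of the sequences $k^lw^k$ with $l\ge0$ and $w\in\CM\setminus\{0\}$. The shift $S$ is a bijection of $\mathcal E$. Let $L_m$ be the complex span of $\re u_m$ and $\im u_m$. It is the column space of the Gram matrix $\rho_m(k,k')=\re(u_m(k)\overline{u_m(k')})$.

By Lemma \ref{lem:key} and symmetry, $K$ vanishes on pairs of points with equal times. Hence
\[
\rho_{m+1}(k,k')-\rho_m(k,k')=\varepsilon_m(k-k')
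\]
for a function $\varepsilon_m$ on $\ZM$. This matrix has rank at most $4$. By translation, so has its extension to $k,k'\in\ZM$. Five consecutive translates of $\varepsilon_m$ are thus linearly dependent on $\ZM$, so $\varepsilon_m$ is an exponential polynomial. It follows that $L_m+\mathcal E=L_0+\mathcal E$ for all $m\in\ZM$.

The real and imaginary parts of \eqref{um} with $m=0$ now give $S^2L_0\subset L_0+SL_0+\mathcal E$. So $S$ acts on the finite-dimensional space $(L_0+SL_0+\mathcal E)/\mathcal E$. By the Cayley--Hamilton theorem, there is a polynomial $P_1\neq0$ with $P_1(S)u_m\in\mathcal E$ for all $m$. Choose a non-zero multiple $P$ of $P_1$ with $P(S)u_0=P(S)u_1=0$. The sequences $P(S)u_m$ lie in $\mathcal E$ and satisfy \eqref{um}. Since $S$ is injective on $\mathcal E$, they vanish for all $m\in\ZM$.

Let $N=\deg P$, and write $P(z)P(1/z)=Q(z+2+1/z)$ with a polynomial $Q\neq0$ of degree at most $N$. Apply the polynomial $z^NP(1/z)$ in $S$ to $P(S)u_m=0$. By \eqref{twice}, we obtain
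\[
Q\big(t^{-2}(T+2+T^{-1})\big)f(x,n)=0\qquad((x,n)\in\Omega,\ x\ge2N,\ x\text{ even}).
\]
If a wave vanishes at all even $x\geq 2N$, then by \eqref{wave} it is annihilated by $T+1$ at all odd $x>2N$. Using also the first equation of \eqref{real}, we find a polynomial $R\ne0$ such that $R(T)f=R(T)g=0$ on $\Omega\cap\{x>2N\}$.

Thus the solution $\Theta_n=R(W^2/\Delta)\Psi_n$ of \eqref{evo} vanishes for $x>2N$ and $x+n$ even. Suppose that it vanishes for $x>y$ and $x+n$ even. For $y+n$ even, \eqref{evo} gives first $\Theta_n^L(y)=0$ and then $d_y\Theta^R_n(y)=\Theta^R_{n+1}(y+1)=0$. Since $d_y\neq0$, induction shows that $\Theta_n(x)=0$ whenever $x+n$ is even.

Let $\Psi^e$ equal $\Psi_0$ at even sites and $0$ at odd sites. We have shown that $R(W^2/\Delta)\Psi^e=0$. So the vectors $W^{2m}\Psi^e$ $(m\in\ZM)$ span a finite-dimensional space. They are bounded at each site, so all integer powers of $W^2$ are uniformly bounded on this space. Hence $W^2$ is diagonalizable there, with eigenvalues in $S^1$. Write $\Psi^e=\sum_j\Phi_j^e$ as a sum of eigenvectors with distinct eigenvalues $\lambda_j^2$. Then $\Phi_j=\Phi_j^e+\lambda_j^{-1}W\Phi_j^e$ have the required properties.
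\end{proof}

By Lemma \ref{lem:fin}, \eqref{even} holds, and hence so do \eqref{sum} and \eqref{cross}. The following lemma completes the proof of the theorem.

\begin{lem}\label{lem:adm}
The numbers $\zeta_j=\lambda_j^2/\Delta$ form an admissible set. If their real parts are not all equal and $\zeta_j\in\{\omega,\bar\omega\}$, then $\phi(\Phi_j)$ is bounded on $x\ge0$.
\end{lem}
\begin{proof}
Let $f_{\zeta_j}$ be the wave associated with the solution $\lambda_j^n\Phi_j$, and put $f_\zeta=0$ for all other $\zeta\in S^1$. Then $f=\sum_\zeta f_\zeta$ and $Tf_\zeta=\zeta f_\zeta$. We have $f_{\zeta_j}\neq0$, since otherwise \eqref{real} would give $\Phi_j(1)=0$. By \eqref{twice}, every wave $h$ with $Th=\zeta h$ satisfies
\begin{equation}\label{tau}
(S^2-\tau(\zeta)S+1)h=0,\qquad\tau(\zeta)=\frac{2(1+\re\zeta)}{t^2}-2 .
\end{equation}

By \eqref{transfer}, $f$ is an exponential polynomial in $(x,n)$ on $\Omega$. So $K$ is an exponential polynomial in the four integers $\alpha$, $\beta$, $\alpha'-\alpha$, $\beta'-\beta$. By Lemma \ref{lem:key} it vanishes when all four are non-negative. Hence $K\equiv0$.

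Decompose $\rho=\sum_{\zeta,\zeta'}\rho_{\zeta,\zeta'}$, where
\[
\rho_{\zeta,\zeta'}=\tfrac12\Big(f_\zeta\otimes\overline{f_{\bar\zeta'}}+\overline{f_{\bar\zeta}}\otimes f_{\zeta'}\Big).
\]
On this term, the time shifts of the two variables act by $\zeta$ and $\zeta'$. Joint eigenspaces are linearly independent, so $K\equiv0$ gives
\begin{equation}\label{inv}
\bS\rho_{\zeta,\zeta'}=\rho_{\zeta,\zeta'}\qquad(\zeta'\ne\bar\zeta).
\end{equation}
Write $\bS=S_1S_2$, where $S_1$ and $S_2$ act on the first and the second variable. For $\zeta'\neq\bar\zeta$, equations \eqref{tau} and \eqref{inv} show that $(S_1+S_2)\rho_{\zeta,\zeta'}$ equals both $\tau(\zeta)\rho_{\zeta,\zeta'}$ and $\tau(\zeta')\rho_{\zeta,\zeta'}$. Therefore $\rho_{\zeta,\zeta'}=0$ unless $\re\zeta=\re\zeta'$.

Put $f^{(s)}=\sum_{\re\zeta=s}f_\zeta$. We have just shown that
\[
\re\big(f^{(s)}(e)\overline{f^{(s')}(e')}\big)=0\qquad(s\ne s',\ e,e'\in\Omega).
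\]
So the values of different $f^{(s)}$ span mutually orthogonal subspaces of $\CM\cong\RM^2$. Hence at most two of the $f^{(s)}$ are non-zero. If only one is, then the $\zeta_j$ lie in a set $\{\zeta,\bar\zeta\}$.

If two are non-zero, then each takes its values in a real line, so that $\overline{f^{(s)}}=\sigma f^{(s)}$ for some $\sigma\in S^1$ depending on $s$. Let $\zeta=\zeta_j\neq\pm1$. Then $\overline{f_{\bar\zeta}}=\sigma f_\zeta$, and so $\rho_{\zeta,\zeta}=\sigma f_\zeta\otimes f_\zeta$. By \eqref{inv}, $Sf_\zeta=\pm f_\zeta$, and thus $\tau(\zeta)=\pm2$. The lower sign would give $\zeta=-1$. Hence $Sf_\zeta=f_\zeta$ and $\re\zeta=2t^2-1$, that is, $\zeta\in\{\omega,\bar\omega\}$.

The $\zeta_j$ therefore lie in the union of two of the sets $\{1\}$, $\{-1\}$, $\{\omega,\bar\omega\}$, which is admissible. Finally, $Sf_\zeta=f_\zeta$ and \eqref{real} give the boundedness of $\phi(\Phi_j)$.
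\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}}
We first refine the computations of \cite{KT,KK}, because we need the exact ranges of the coefficients.

\begin{lem}\label{lem:cone}
For the homogeneous walk, let $\lambda=\delta e^{i\theta}$, so that $\zeta=\lambda^2/\Delta=e^{2i\theta}$. Then $\phi(V_\lambda)$ is
\begin{itemize}
\item family {\rm(i)} with parameter $k$, if $|\cos\theta|=t\cos k<t$;
\item family {\rm(ii)}, if $|\cos\theta|=t$;
\item family {\rm(iii)} with parameter $\kappa$, if $|\cos\theta|=t\cosh\kappa>t$.
\end{itemize}
Here the zero function is included. In particular, $\phi(V_\lambda)$ depends only on $\re\zeta$ and is closed under addition.
\end{lem}
\begin{proof}
Now \eqref{real} holds for all $x$. Multiplying $(f,g)$ by $(-1)^{x+n}$ or conjugating it preserves both \eqref{real} and the measure. So we may assume that $0\le\theta\le\pi/2$. The eigenfunctions correspond to the solutions $e^{i\theta n}(f(x),g(x))$ with
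\[
t\{f(x+1)+f(x-1)\}=2\cos\theta\,f(x),\qquad rg(x)=e^{i\theta}f(x-1)-tf(x).
\]

If $\cos\theta=t\cos k<t$, a basis is $e^{\pm ikx}v_\pm$, where
\[
v_\pm=\big(1,\ ie^{\mp ik}(\sin\theta\mp t\sin k)/r\big).
\]
From $\sin^2\theta-t^2\sin^2k=r^2$ we get $|\langle v_+,v_-\rangle|=2\cos k$ and $\|v_+\|\|v_-\|=2\sin\theta/r$. The combination of the normalized basis solutions with coefficients $A_\pm\in\CM$ has the measure
\[
|A_+|^2+|A_-|^2+2|A_+A_-|\frac{r\cos k}{\sin\theta}\cos(2kx+\psi),
\]
where $\psi$ can be chosen freely through the phase of $A_+$. This is family (i).

If $\cos\theta=t\cosh\kappa>t$, a basis is $e^{\pm\kappa x}v_\pm$, where
\begin{equation}\label{gapvec}
v_\pm=\big(1,\ e^{\mp\kappa}(i\sin\theta\mp t\sinh\kappa)/r\big).
\end{equation}
From $\sin^2\theta+t^2\sinh^2\kappa=r^2$ we get $|\langle v_+,v_-\rangle|=2\sin\theta/r$ and $\|v_+\|\|v_-\|=2\cosh\kappa$. The measures are
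\[
|A_+|^2e^{2\kappa x}+|A_-|^2e^{-2\kappa x}+2|A_+A_-|\frac{\sin\theta}{r\cosh\kappa}\cos\psi .
\]
This is family (iii). The largest $\kappa$ occurs at $\theta=0$, where $e^{2\kappa}=q$.

If $\cos\theta=t$, then $f$ is affine. Denoting its slope by $B$, we have $g(x)=if(x-1)-tB/r$. For $B=0$ we get the constant measures. Otherwise write $f(x)=B(x-x_0+\frac12+iy)$ with $x_0,y\in\RM$. The measure is
\[
|B|^2\big\{2(x-x_0)^2+\tfrac12+y^2+(y+t/r)^2\big\}.
\]
As $y$ varies, $\frac12+y^2+(y+t/r)^2$ fills $[1/(2r^2),\infty)$. This is family (ii).

For fixed $k$, family (i) is closed under addition by the triangle inequality for $Be^{i\psi}$. For fixed $\kappa$, family (iii) is closed under addition because $\sqrt{AB}+\sqrt{A'B'}\le\sqrt{(A+A')(B+B')}$. Family (ii) consists of the real polynomials $Ax^2+B'x+C'$ which are at least $A/(4r^2)$ on $\RM$, and this condition is also preserved by sums.
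\end{proof}

Thus (i)--(iii) make up $\Me$. Now let $\mu\in\Ms$, and take the decomposition \eqref{sum} given by Lemmas \ref{lem:fin} and \ref{lem:adm}. If all $\re\zeta_j$ are equal, then $\mu\in\Me$ by Lemma \ref{lem:cone}. Otherwise each $\zeta_j$ lies in $\{1,-1,\omega,\bar\omega\}$, and Lemma \ref{lem:cone} gives the following.
\begin{itemize}
\item If $\zeta_j=1$, then $e^{2\kappa}=q$ and $\phi(\Phi_j)(x)=Aq^x+Bq^{-x}$.
\item If $\zeta_j=-1$, then $k=\pi/2$ and $\phi(\Phi_j)$ is constant.
\item If $\zeta_j\in\{\omega,\bar\omega\}$, then $\phi(\Phi_j)$ is in family (ii). It is bounded on $x\geq0$ by Lemma \ref{lem:adm}, so it is constant.
\end{itemize}
Hence $\mu(x)=Aq^x+Bq^{-x}+C$ with $A,B,C\ge0$. Such a measure belongs to (i), (iii) or (iv).

Conversely, for $\theta=0$ the vectors \eqref{gapvec} are $v_\pm=(1,\mp q^{\mp1/2})$, which are real and orthogonal. Put $e^{i\theta_0}=t+ir$ and
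\[
(f,g)(x,n)=\sqrt A\,q^{x/2}\frac{v_+}{\|v_+\|}+\sqrt B\,q^{-x/2}\frac{v_-}{\|v_-\|}+i\sqrt C\,(\cos n\theta_0,\,-\sin n\theta_0).
\]
Each of the three terms solves \eqref{real}. The last is a spatially constant solution, of the kind used in \cite{KT} for uniform measures. It is purely imaginary, while the other two are real. Therefore $|f|^2+|g|^2=Aq^x+Bq^{-x}+C$ at all times, and family (iv) lies in $\Ms$.

Finally, a measure in (iv) grows like $q^{|x|}$ in at least one direction. Within (i)--(iii), this growth requires family (iii) with $e^{2\kappa}=q$, which forces $C=0$. Since $1$, $q^x$ and $q^{-x}$ are linearly independent, (iv) is disjoint from $\Me$. \qed

\subsection{Proof of Corollary \ref{cor:prob}}
Take $\Phi_j$ from Lemma \ref{lem:fin}. On $x\ge0$, each $\Phi_j$ agrees with a non-zero eigenfunction of the homogeneous walk. By \eqref{sum}, $\liminf_{x\to+\infty}\phi(\Phi_j)(x)=0$. Non-zero measures in (i) and (ii) are bounded away from zero, and those in (iii) with $A>0$ tend to infinity. So each $\Phi_j$ is a purely decaying solution on $x\geq 0$, and $Sf_{\zeta_j}=e^{-2\kappa_j}f_{\zeta_j}$ with $\kappa_j>0$.

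In particular, $\zeta_j\notin\{-1,\omega,\bar\omega\}$. By admissibility, either $J=1$, or $J=2$ and $\zeta_2=\bar\zeta_1\ne\zeta_1$. In the second case, $\rho_{\zeta_1,\zeta_1}$ is the symmetrized product of two non-zero functions, so it is non-zero. The operator $\bS$ multiplies it by $e^{-2\kappa_1-2\kappa_2}\ne1$, which contradicts \eqref{inv}. Hence $J=1$. \qed

\section{Examples}\label{exam}
We give two stationary measures which the eigenvalue problem misses. The first is unbounded and the second is bounded. In both cases $q=w^2=3+2\sqrt2$, where $w=1+\sqrt2$.

\subsection{Hadamard walk}
Let $U_x=H=\frac1{\sqrt2}\begin{bmatrix}1&1\\1&-1\end{bmatrix}$ for all $x$. Since $H\,{}^T[w,-1]={}^T[1,w]$, substitution in \eqref{evo} shows that
\[
\Psi_n(x)=H^n\begin{bmatrix}1\\0\end{bmatrix}+i\,(-1)^{\lfloor(x+n)/2\rfloor}\,w^x\begin{bmatrix}w\\-1\end{bmatrix}
\]
is a solution. The first term is a real unit vector and the second is purely imaginary. Hence
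\[
\phi(\Psi_n)(x)=1+(4+2\sqrt2)(3+2\sqrt2)^x\qquad(n\ge0).
\]
This measure belongs to family (iv). So the equality $\Ms=\Me$ proposed in the Summary of \cite{KK} does not hold.

\subsection{Two-phase QW}
Consider the following case of the model in \cite{EKO}:
\[
U_x=\frac1{\sqrt2}\begin{bmatrix}1&s_x\\s_x&-1\end{bmatrix},\qquad s_x=\begin{cases}1&(x\ge0),\\-1&(x<0).\end{cases}
\]
Let $\lambda\in\{1,i\}$, and choose signs $\epsilon_x$ with $\epsilon_x\epsilon_{x+1}=-\lambda^2$. Put $p_x=\sqrt2\,\epsilon_x-s_x$. Then $U_x\,{}^T[p_x,1]=\epsilon_x\,{}^T[1,-p_x]$. Therefore
\[
\Phi(x)=y_x\begin{bmatrix}p_x\\1\end{bmatrix},\qquad y_{x+1}=-\frac{\epsilon_xp_x}{\lambda}\,y_x,
\]
belongs to $V_\lambda$.

For $\lambda=1$ and $y_0=1$, the two choices $\epsilon_x=\pm(-1)^x$ give real eigenfunctions which are orthogonal at every site. Their measures are constant on each half-line, and the value on $x<0$ is $q^{\pm1}$ times the value on $x\ge0$. So for any $C>0$, a real linear combination $\Phi_1$ of them satisfies $\phi(\Phi_1)\equiv C$.

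For $\lambda=i$, take $\epsilon_x\equiv1$ and $y_0$ purely imaginary. The resulting eigenfunction $\Phi_2$ has the measure $Aq^{-|x+1/2|}$, where $A>0$ is arbitrary. Moreover, $i^x\Phi_2(x)$ is purely imaginary.

Here $\{\zeta_1,\zeta_2\}=\{-1,1\}$ and $C_{-1}(x)=2\re\big(i^x\langle\Phi_1(x),\Phi_2(x)\rangle\big)=0$. By Theorem \ref{thm:main},
\[
\mu(x)=C+A\,(3+2\sqrt2)^{-|x+1/2|}\qquad(A,C>0)
\]
is stationary. On $x\ge0$ it agrees with no function in (i)--(iii), so $\mu\notin\Me$. Thus an inhomogeneous walk can have bounded stationary measures outside $\Me$. By Theorem \ref{thm:hom}, a homogeneous walk with $abcd\neq0$ cannot.

\section{Summary}\label{summ}
We characterized all stationary measures of two-state QWs satisfying (H), including the multi-defect and two-phase models (Theorem \ref{thm:main}). For homogeneous walks with $abcd\neq0$ they form four explicit families, exactly one of which is missed by the eigenvalue problem (Theorem \ref{thm:hom}). Under (H), stationary probability measures always come from eigenvectors (Corollary \ref{cor:prob}).

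For coins without such a homogeneous half-line, we have proved only the necessary condition of Proposition \ref{pro:mix}. It remains open which mixtures are stationary for periodic or random coins.

\end{document}
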